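\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\BH}{\mathrm{BH}_\alpha}
\newcommand{\xBH}{\mathrm{xBH}_\alpha}
\newcommand{\cBH}{\overline{\mathrm{BH}}_\alpha}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ind}{\mathrm{ind}}
\renewcommand{\d}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
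\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An Admissible Improvement of the Benjamini--Hochberg Procedure and a Complete Class under Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg (BH) procedure controls the false discovery rate (FDR) under positive regression dependence (PRDS), and several uniform improvements of it are now known. We construct one that no monotone procedure can improve further. It is deterministic, has no tuning parameter, and takes one pass through the sorted p-values. When BH rejects a fraction $\kappa$ of the hypotheses, it raises the BH threshold by a factor of at least $1+\kappa$. With $K$ hypotheses, of which $d$ are false, its worst-case FDR under PRDS at any level $\alpha\le1/2$ is exactly $\alpha\{1-d(d-1)/(K(K-1))\}$. At these levels it is admissible among monotone procedures, even against competitors that are valid only under independence. The closed BH procedure, in contrast, is not admissible. We also characterize FDR control under PRDS for p-values with a joint density and uniform null margins. A nonnegative statistic is an e-variable for this model if and only if it is bounded by one plus the divergence of a monotone vector field. The closed procedures built from these e-variables form a complete class.\bigskip

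\noindent\textbf{Keywords:} Multiple testing, BH procedure, PRDS, admissibility, e-closure
\end{abstract}

\section{Introduction}

The procedure of \citet{BH95} is the standard way to control the false discovery rate (FDR). Its standard justification is the theorem of \citet{BY01}: if the p-values satisfy positive regression dependence on the subset of true nulls (PRDS), then the Benjamini--Hochberg (BH) procedure at level $\alpha$ has FDR at most $\pi_0\alpha$, where $\pi_0$ is the proportion of true nulls. The factor $\pi_0$ leaves room for more discoveries. Adaptive methods such as those of \citet{S02} and \citet{BKY06} use this room under independence, but they can reject fewer hypotheses than BH.

Three recent constructions are valid under PRDS and never lose a BH discovery. The minimally adaptive BH (MABH) procedure of \citet{SG17} multiplies the level by $K/(K-1)$, where $K$ is the number of hypotheses. The closed BH procedure of \citet{Goe26} and the anchored BH procedures of \citet{R26} obtain larger gains from the e-closure principle of \citet{XSF25}. These results show that BH is inadmissible, and they raise the question of where the improvements end. \citet{Goe26} proved that MABH cannot be improved within one parametric family of procedures, and \citet{R26} expressly makes no admissibility claim.

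For e-values under arbitrary dependence, \citet{SW26} answered the corresponding question. They exhibited admissible procedures and showed that the weighted-mean closed eBH procedures form a complete class. Their theory rests on the fact that weighted means are the only admissible ways to merge e-values \citep{W25,C26}. They left open the case of p-values, including the BH procedure. Admissibility theories also exist for tail bounds on the false discovery proportion \citep{GHS21} and for merging arbitrarily dependent p-values \citep{VWW22}, but these do not cover FDR control under PRDS.

This paper treats p-values under PRDS and reaches two main conclusions:
\begin{enumerate}[(a)]
\item an explicit procedure, called \emph{exhaustive BH} (xBH), contains BH, gains an amount that does not vanish as $K$ grows, and is admissible among monotone procedures;
\item the e-variables under PRDS are described exactly by divergences of monotone vector fields, and this description yields a complete class of FDR-controlling procedures.
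\end{enumerate}

Here a procedure is monotone if smaller p-values never lead to fewer discoveries. Restrictions of this kind are customary in optimality theory for p-values \citep{LRS05,VWW22}. The restriction cannot be removed from (a). We show, however, that even a non-monotone procedure can improve xBH only on data for which BH makes a discovery and Bonferroni makes none. Conclusion (b) involves no monotonicity restriction on procedures, and concerns p-values with a joint density and uniform null margins. Throughout, PRDS has its original meaning, with conditioning on the value of a null p-value. We make no claim under the weaker version that conditions on a lower tail.

\subsection{Contributions}

The results fall into three groups.
\begin{enumerate}
\item \textbf{On the xBH procedure.} Section~\ref{sec:xbh} defines xBH. If BH makes $b\ge1$ discoveries, then xBH rejects every p-value up to
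$$\frac{\alpha(b+1)}{K}\Big(1+\frac{b}{K-1}\Big).$$
Theorem~\ref{thm:fdr} gives its sharp FDR bound under PRDS, allowing conservative and discrete p-values. With $\pi_1=1-\pi_0$, the BH bound $\alpha(1-\pi_1)$ becomes approximately $\alpha(1-\pi_1^2)$.

\item \textbf{On admissibility.} For $\alpha\le1/2$, no monotone procedure that controls the FDR under independence makes at least as many discoveries as xBH everywhere and more somewhere (Theorem~\ref{thm:adm}). The same holds for MABH. Closed BH does not have this property (Proposition~\ref{prop:cbh}).

\item \textbf{On complete classes.} Theorem~\ref{thm:dual} characterizes the e-variables under PRDS. Theorem~\ref{thm:complete} deduces a necessary and sufficient condition for FDR control and a complete class.
\end{enumerate}

Several ingredients come from earlier work. Splitting the false discovery proportion into the part due to BH and a remainder, paid for by the unused budget $\pi_1\alpha$, is the idea of anchoring \citep{R26}. Giving each hypothesis a budget that is met exactly when its own p-value is integrated out is the idea of conditional calibration \citep{FL22}, which requires knowledge of the dependence. What is new in xBH is a way to spend the budget that is exact under independence and remains valid under every PRDS law. Our Lemma~\ref{lem:potential} extends a dependency control inequality of \citet{BR08}. Dual descriptions of e-variables are studied in general by \citet{LRR25}, and \citet{WR26} obtained a one-dimensional description by discrete derivatives for the hypothesis of a monotone mass function.

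Appendix~\ref{app:proofs} contains the two longer technical arguments, and Appendix~\ref{app:example} contains a counterexample.

\section{P-testing procedures and their dominance}\label{sec:setting}

Fix $K\ge2$ and $\alpha\in(0,1)$, and let $\cK=\{1,\dots,K\}$. The p-values form a random vector $\bP$ in $(0,1]^K$. The set of true nulls is $N\subseteq\cK$, and we write $n=|N|$ and $d=K-n$. For a vector $\bp$, the order statistics are $p_{(1)}\le p_{(2)}\le\cdots$, with $p_{(0)}=0$, and $\bp_{-i}$ is $\bp$ without its $i$th entry. Inequalities between vectors are coordinatewise, and ``increasing'' and ``decreasing'' are meant in the weak sense.

\begin{definition}
A random vector $\bP$ is \emph{PRDS on $N$} if, for each $i\in N$, a version of the conditional law of $\bP_{-i}$ given $P_i=t$ is stochastically increasing in $t$.
\end{definition}

We use three models, $\cP_N^{\ind}\subseteq\cP_N^{\reg}\subseteq\cP_N$. The model $\cP_N$ consists of all laws that are PRDS on $N$ and satisfy $\p(P_i\le t)\le t$ for $i\in N$ and $t\in(0,1)$. The \emph{regular} model $\cP_N^{\reg}$ consists of its members that have a Lebesgue density and uniform margins on $N$. The model $\cP_N^{\ind}$ consists of the product laws in $\cP_N^{\reg}$.

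A \emph{procedure} is a Borel map $\fD:(0,1]^K\to2^{\cK}$. Put
$$\FDP_N(R)=\frac{|N\cap R|}{|R|\vee1},\qquad \FDR_{\fD}=\E[\FDP_N(\fD(\bP))].$$
Let $\PP_\alpha$ be the class of procedures with $\FDR_\fD\le\alpha$ for every $N$ and every law in $\cP_N$. Define $\PP_\alpha^{\reg}$ and $\PP_\alpha^{\ind}$ in the same way, so that $\PP_\alpha\subseteq\PP_\alpha^{\reg}\subseteq\PP_\alpha^{\ind}$.

\begin{definition}
A procedure $\fG$ \emph{dominates} $\fD$ if $\fD(\bp)\subseteq\fG(\bp)$ for all $\bp$. A procedure $\fD$ is \emph{monotone} if $|\fD(\bp)|$ is decreasing in $\bp$. A monotone $\fD\in\PP_\alpha$ is \emph{m-admissible} if no other monotone member of $\PP_\alpha$ dominates it.
\end{definition}

We will use PRDS through two lemmas. The first says that the derivative of a bounded increasing function has a bounded mean.

\begin{lemma}\label{lem:potential}
Let $U$ be uniform on $(0,1)$, and let the conditional law $\mu_t$ of a random vector $\mathbf Y$ given $U=t$ be stochastically increasing in $t$. Let $V(t,\by)\in[0,c]$ be Borel and increasing in all arguments. If a Borel function $\phi$ satisfies
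$$0\le\phi(t,\by)\le\liminf_{\varepsilon\downarrow0}\frac{V(t,\by)-V(t-\varepsilon,\by)}{\varepsilon}$$
for all $t\in(0,1)$ and all $\by$, then $\E[\phi(U,\mathbf Y)]\le c$.
\end{lemma}

\begin{proof}
The function $v(t)=\int V(t,\cdot)\d\mu_t$ is increasing with values in $[0,c]$. By stochastic monotonicity, $\int\{V(t,\cdot)-V(t-\varepsilon,\cdot)\}\d\mu_t\le v(t)-v(t-\varepsilon)$. Fatou's lemma gives $\int\phi(t,\cdot)\d\mu_t\le v'(t)$ for almost every $t$, and $\int_0^1v'\le c$.
\end{proof}

For a decreasing function $s\ge0$ and a constant $c>0$, the choice $V(t,\by)=\min\{t/s(t,\by),c\}$ gives the inequality of \citet{BR08},
\begin{equation}\label{eq:BR}
\E\left[\frac{\one\{U\le c\,s(U,\mathbf Y)\}}{s(U,\mathbf Y)}\right]\le c,\qquad\text{with }0/0=0.
\end{equation}

\begin{lemma}\label{lem:latent}
Let the law of $\bP$ be in $\cP_N$. On an extended probability space, there are uniform variables $U_i$ and increasing functions $g_i$, $i\in N$, such that $U_i\le P_i=g_i(U_i)$ almost surely and $\mathbf Z=((U_i)_{i\in N},(P_j)_{j\notin N})$ is PRDS on $N$.
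\end{lemma}

\begin{proof}
Let $F_i$ and $g_i$ be the distribution and quantile functions of $P_i$. Take independent uniform variables $\xi_i$, independent of $\bP$, and set $U_i=(1-\xi_i)F_i(P_i-)+\xi_iF_i(P_i)$. Then $U_i$ is uniform and $P_i=g_i(U_i)$ almost surely \citep{Ru09}. Also $U_i\le F_i(P_i)\le P_i$. Given $U_i=u$, the vector $\bP_{-i}$ has its conditional law given $P_i=g_i(u)$ and is independent of $(\xi_j)_{j\ne i}$. For fixed $(\xi_j)_{j\ne i}$, the vector $\mathbf Z_{-i}$ is an increasing function of $\bP_{-i}$. This proves PRDS.
\end{proof}

\section{The exhaustive BH procedure}\label{sec:xbh}

\subsection{Definition and FDR guarantee}

Throughout the paper,
$$a=\frac\alpha K,\qquad\gamma=\frac{\alpha}{K(K-1)},\qquad b=b(\bp)=\max\{k\ge0:p_{(k)}\le ak\}.$$
The procedure $\BH$ rejects the $b$ smallest p-values. We use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

\begin{definition}\label{def:xbh}
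Set $r_0=0$. For $j=1,\dots,K$, compute
\begin{equation}\label{eq:rec}
x_j=\begin{cases}
(p_{(j)}-aj)_+\Big(\dfrac1{r_{j-1}}-\dfrac1j\Big),&\text{if }p_{(j-1)}\le aj,\\[2ex]
x_{j-1}+\dfrac{p_{(j)}-p_{(j-1)}}{j(j-1)},&\text{otherwise},
\end{cases}
\qquad
r_j=\begin{cases}j,&\text{if }x_j\le\gamma,\\ r_{j-1},&\text{otherwise.}\end{cases}
\end{equation}
The \emph{exhaustive BH procedure} $\xBH$ rejects the $r_K$ smallest p-values.
\end{definition}

To see where \eqref{eq:rec} comes from, suppose that exactly one hypothesis is false and that it is rejected. With $r$ discoveries the FDP is $1-1/r$, so moving from $r$ to $j$ discoveries costs $1/r-1/j$. The quantity $x_j$ integrates this cost as the $j$th p-value moves from the edge of the BH rejection region to its observed position. BH spends $a$ on each of the $K-1$ true nulls, and $(K-1)(a+\gamma)=\alpha$. Each true null can therefore spend a further $\gamma$.

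For example, let $K=3$ and suppose that BH makes a discovery. Then xBH rejects the smallest p-value. It rejects the second if $p_{(2)}\le\alpha$, and the third if in addition $p_{(3)}\le2\alpha$.

\begin{proposition}\label{prop:basic}
The procedure $\xBH$ has the following properties.
\begin{enumerate}[(i)]
\item It dominates $\BH$, rejects nothing when $b=0$, and never separates tied p-values.
\item If $\bp\le\bp'$, then $\xBH(\bp)\supseteq\xBH(\bp')$. In particular, it is monotone.
\item If $b\ge1$, it rejects every $i$ with
\begin{equation}\label{eq:threshold}
p_i\le\frac{\alpha(b+1)}K\Big(1+\frac b{K-1}\Big).
\end{equation}
\end{enumerate}
\end{proposition}

By (iii), the gain over BH persists in large problems. Suppose that the empirical distribution function of the p-values converges to a continuous, strictly increasing $F$, and that $b/K\to\kappa\in(0,1)$. Then $\kappa=F(\alpha\kappa)$, while the fraction rejected by xBH is asymptotically at least $F(\alpha\kappa(1+\kappa))>\kappa$.

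\begin{theorem}\label{thm:fdr}
For every $N\subseteq\cK$ and every law in $\cP_N$,
\begin{equation}\label{eq:fdr}
\FDR_{\xBH}\le n(a+d\gamma)=\alpha\left(1-\frac{d(d-1)}{K(K-1)}\right).
\end{equation}
Hence $\xBH\in\PP_\alpha$. If $\alpha\le1/2$, equality holds whenever the p-values are independent, the null ones are uniform, and the non-null ones are at most $\alpha d/K$.
\end{theorem}

The rest of this section proves these two statements.

\subsection{An integral representation}

Keep $a$ and $\gamma$ fixed. The count $b(\bz)$ and the recursion \eqref{eq:rec} make sense for a list $\bz$ of any length. Let $r(\bz)$ be the final value of the recursion, with $r=0$ for the empty list. Thus $r_j$ is the value of $r$ at the list of the $j$ smallest entries. If $z_{(j)}\le aj$, then $x_j=0$, so $r(\bz)\ge b(\bz)$. If $b(\bz)=0$, then every $x_j$ is infinite and $r(\bz)=0$.

For a list $\by$ of length $\ell\ge0$, define
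$$h=h(\by)=\max\{1\le k\le\ell+1:y_{(k-1)}\le ak\},\qquad\nu=\nu(t,\by)=|\{l:y_l<t\}|.$$
So $h$ is the BH count after a zero is appended to $\by$. Let $\by^-$ be the list of the $h-1$ smallest entries of $\by$. For $t>ah$ we have $\nu\ge h-1$, and we put
$$w(t,\by)=\begin{cases}\dfrac1{r(\by^-)}-\dfrac1h,&\nu=h-1,\\[2ex]\dfrac1{\nu(\nu+1)},&\nu\ge h,\end{cases}
\qquad X(t,\by)=\int_{ah}^tw(u,\by)\d u.$$
For $t\le ah$ put $X(t,\by)=0$. Since $r(\by^-)\le h-1$,
\begin{equation}\label{eq:w}
w(\cdot,\by)\text{ is decreasing},\qquad\frac1{\nu(\nu+1)}\le w(t,\by)\le\frac1{r(\by^-)}-\frac1h.
\end{equation}
We say that entry $i$ of a list $\bz$ \emph{passes} if $X(z_i,\bz_{-i})\le\gamma$. Tied entries pass or fail together. Ranks are assigned with ties broken arbitrarily.

\begin{lemma}\label{lem:rep}
Let entry $i$ of $\bz$ have rank $j$. If $j\le b(\bz)$, then $z_i\le ah(\bz_{-i})$. If $j>b(\bz)$, then
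$$h(\bz_{-i})=\max\{k\le j:z_{(k-1)}\le ak\}\quad\text{and}\quad X(z_i,\bz_{-i})=x_j.$$
Consequently, $r(\bz)$ is the largest rank of a passing entry, or $0$ if there is none.
\end{lemma}

\begin{proof}
Write $\by=\bz_{-i}$ and $b=b(\bz)$. If $j\le b$, then $y_{(b-1)}\le z_{(b)}\le ab$. Hence $h\ge b$ and $z_i\le ah$.

Let $j>b$. For $k>j$ we have $y_{(k-1)}=z_{(k)}>ak$, and for $k\le j$ we have $y_{(k-1)}=z_{(k-1)}$. This gives the formula for $h$. In particular $b<h\le j$, so $z_{(h)}>ah$. The recursion uses its first case at step $h$ and its second case at steps $h+1,\dots,j$. On the other hand, $w(\cdot,\by)$ equals $1/r_{h-1}-1/h$ on $(ah,z_{(h)}]$ and $1/(k(k-1))$ on $(z_{(k-1)},z_{(k)}]$ for $h<k\le j$. Integration gives $x_j$. The last assertion follows because $r_b=b$.
\end{proof}

The next lemma is the reason that xBH is valid under PRDS. Smaller values of the other p-values move the starting point $ah$ to the right, and the first weight after that point can be large. The lemma shows that this never causes a conflict within the budget $\gamma$.

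\begin{lemma}\label{lem:mono}
If $\by\le\by'$ and $X(t,\by')\le\gamma$, then $X(t,\by)\le X(t,\by')$. Moreover, $r$ is decreasing on the lists of each given length.
\end{lemma}

\begin{proof}
The first assertion for length $\ell-1$ implies the second for length $\ell$. Indeed, sort two lists $\bz\le\bz'$. If rank $j$ passes in $\bz'$, then $X(z_j,\bz_{-j})\le X(z_j',\bz_{-j})\le X(z_j',\bz'_{-j})\le\gamma$, so it passes in $\bz$.

We prove the first assertion by induction on the length $\ell$, the case $\ell=0$ being trivial. Write $h=h(\by)$ and $h'=h(\by')$. Then $h\ge h'$ and $\nu(u,\by)\ge\nu(u,\by')$ for all $u$. We may assume $t>ah$, and it suffices to show that $w(u,\by)\le w(u,\by')$ for $u>ah$.

\textbf{Case 1}: $h'=h$. The lists $\by^-$ and $(\by')^-$ have the same length, at most $\ell$. The induction hypothesis gives $r(\by^-)\ge r((\by')^-)$. If $\nu(u,\by')=h-1$, the required inequality follows from the upper bound in \eqref{eq:w}. Otherwise it follows from $\nu(u,\by)\ge\nu(u,\by')\ge h$.

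\textbf{Case 2}: $h'<h$. Let $\bz$ and $\bz'$ be the sorted lists of the $h-2$ smallest entries of $\by$ and $\by'$. Since $h'<h$, we have $y'_{(h-1)}>ah$. Thus $\nu(u,\bz')=\nu(u,\by')$ for $u\le ah$. Also $h(\bz')=h'$ and $(\bz')^-=(\by')^-$. Therefore
$$X(ah,\bz')=X(ah,\by')\le X(t,\by')\le\gamma.$$
By the induction hypothesis, $X(y_{(h-1)},\bz)\le X(ah,\bz)\le\gamma$. So the largest entry of $\by^-$ passes in $\by^-$, and $r(\by^-)=h-1$. It follows that $w(u,\by)=1/(\nu(\nu+1))$ with $\nu=\nu(u,\by)$ for all $u>ah$. The lower bound in \eqref{eq:w}, applied to $\by'$, completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(i) The first two statements were noted above. By Lemma~\ref{lem:rep}, $i$ is rejected if and only if $p_i\le p_l$ for some passing $l$. This gives the third.

(ii) By Lemma~\ref{lem:mono}, an entry that passes still passes when any coordinates are lowered. Let $p_i'\le p_l'$, where $l$ passes in $\bp'$. Then $l$ passes in $\bp$, so $i\in\xBH(\bp)$ if $p_i\le p_l$. If $p_l<p_i$, let $\bq$ be $\bp$ with its $l$th entry raised to $p_i$. Then $\bp\le\bq\le\bp'$. Hence $l$ passes in $\bq$, the tied entry $i$ passes in $\bq$, and $i$ passes in $\bp$.

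(iii) The threshold in \eqref{eq:threshold} is $a(b+1)+\gamma b(b+1)$. For the ranks $j>b$ with $p_{(j)}$ at most this value, induction in \eqref{eq:rec} gives $r_{j-1}=j-1$ and $x_j\le\{p_{(j)}-a(b+1)\}/(b(b+1))\le\gamma$.
\end{proof}

\subsection{Proof of the FDR bound}

Define
$$V(t,\by)=\min\{X(t,\by),\gamma\},\qquad
\chi(t,\by)=\begin{cases}w(t,\by),&t>ah(\by)\text{ and }X(t,\by)\le\gamma,\\0,&\text{otherwise.}\end{cases}$$
By Lemma~\ref{lem:mono}, $V$ is increasing in all arguments. By \eqref{eq:w}, $\chi$ is at most the lower left derivative of $V$ in $t$. So Lemma~\ref{lem:potential} applies to the pair $(V,\chi)$ with $c=\gamma$.

A false or conservative hypothesis can pass and thereby cause the rejection of true nulls, which do not pay for it through $\chi$. To handle this, we compare $r$ with a BH-type count computed from a smaller, unobserved vector $\mathbf u$.

\begin{lemma}\label{lem:account}
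Let $R=\xBH(\bp)$ have size $r\ge1$, and let $\mathbf 0\le\mathbf u\le\bp$. Put $S_k=\{i\in R:u_i\le ak\}$ and $s=\max\{k\ge0:|S_k|\ge k\}$. Then $|S_s|=s\ge b$, and
\begin{equation}\label{eq:account}
\frac1s-\frac1r\le\sum_{i\in\cK}\chi(u_i,\bp_{-i}).
\end{equation}
If $\mathbf u=\bp$ and the p-values outside $\BH(\bp)$ are distinct, then $s=b$ and equality holds.
\end{lemma}

\begin{proof}
We have $\BH(\bp)\subseteq S_b$, so $s\ge b\ge1$. Maximality of $s$ gives $|S_s|=s$.

Put $j_0=b$, and let $j_1<\dots<j_q$ be the passing ranks above $b$, so that $j_q=r$. They divide the ranks in $(b,r]$ into blocks $(j_{m-1},j_m]$. Fix a block. Let $l$ be the hypothesis of rank $j=j_m$, and let $h=h(\bp_{-l})\le j$. We claim that
\begin{equation}\label{eq:block}
\chi(p_l,\bp_{-l})\ge\frac1{j_{m-1}}-\frac1{j_m}=\sum_{k=j_{m-1}+1}^{j_m}\frac1{k(k-1)}.
\end{equation}
If the block has one element, this follows from \eqref{eq:w} and $\nu(p_l,\bp_{-l})\le j-1$. Without ties it is an equality, because then $\nu=j-1=r_{j-1}$. If the block has several elements, then $x_{j-1}>\gamma\ge x_j$. So step $j$ uses the first case of \eqref{eq:rec}. Hence $h=j$, $\nu=j-1$ and $r_{j-1}=j_{m-1}$, and \eqref{eq:block} is again an equality.

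Suppose that $u_l\le ah$. Then $l$ and the hypotheses of ranks $1,\dots,h-1$ all belong to $S_h$. Thus $s\ge h$, and in both cases the whole block lies in $S_s$. Therefore, if the block meets $R\setminus S_s$, we have $ah<u_l\le p_l$, and $\chi(u_l,\bp_{-l})\ge\chi(p_l,\bp_{-l})$ by \eqref{eq:w}.

The $r-s$ members of $R\setminus S_s$ have distinct ranks in $(b,r]$. Summing \eqref{eq:block} over the blocks that contain them gives
$$\sum_{i\in\cK}\chi(u_i,\bp_{-i})\ge\sum_{k=s+1}^r\frac1{k(k-1)}=\frac1s-\frac1r.$$
If $\mathbf u=\bp$, then $s=b$, and only the ranks $j_1,\dots,j_q$ contribute to the sum. Without ties their contributions telescope to $1/b-1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
Take $U_i$ and $\mathbf Z$ from Lemma~\ref{lem:latent}. Apply Lemma~\ref{lem:account} with $u_i=U_i$ for $i\in N$ and $u_i=0$ for $i\notin N$, and set $s=0$ if $R$ is empty. If $R$ is nonempty, all $T=|R\setminus N|\le d$ true discoveries lie in $S_s$. Since $\chi(0,\cdot)=0$,
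\begin{equation}\label{eq:pointwise}
\FDP_N(R)=\frac{s-T}s+T\Big(\frac1s-\frac1r\Big)\le\sum_{i\in N}\left\{\frac{\one\{U_i\le as\}}s+d\,\chi(U_i,\bP_{-i})\right\}.
\end{equation}
The resulting bound also holds when $R$ is empty. The vector $\bP$ is a coordinatewise increasing function of $\mathbf Z$. By Proposition~\ref{prop:basic}(ii), each $S_k$ shrinks as $\mathbf Z$ increases, so $s$ is decreasing in $\mathbf Z$. By \eqref{eq:BR}, the first term in braces has mean at most $a$. By Lemma~\ref{lem:potential}, $\E[\chi(U_i,\bP_{-i})]\le\gamma$. This proves \eqref{eq:fdr}.

Now take a law as in the equality statement. BH rejects $i$ exactly when $P_i\le ah(\bP_{-i})$, and then $b=h(\bP_{-i})$. This gives the classical identity $\FDR_{\BH}=na$. If $d=0$, then xBH and BH have the same FDP and we are done. If $d\ge1$, then BH rejects all non-nulls. The equality case of Lemma~\ref{lem:account} gives, almost surely,
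$$\FDP_N(\xBH(\bP))=\FDP_N(\BH(\bP))+d\sum_{i\in N}\chi(P_i,\bP_{-i}).$$
For $i\in N$, the list $\by=\bP_{-i}$ has $d$ entries at most $ad$. So $r(\by^-)\ge d\ge1$, and $X(\cdot,\by)$ is finite and continuous. Since $ah\le\alpha\le1/2$ and $\nu\le K-1$, \eqref{eq:w} gives
$$X(1,\by)\ge\frac{1-\alpha}{K(K-1)}\ge\gamma.$$
Hence $\int_0^1\chi(t,\by)\d t=\gamma$, and independence gives equality in \eqref{eq:fdr}.
\end{proof}

\section{Admissibility of improvements of BH}\label{sec:adm}

\subsection{The xBH and MABH procedures}

Let
$$\Omega=\{\bp:p_{(1)}\le\alpha/K\}\cup\{\bp:b(\bp)=0\}$$
be the set of inputs for which Bonferroni makes a discovery or BH makes none. Recall that MABH rejects nothing if $b=0$, and otherwise applies BH at level $\alpha K/(K-1)$. It is monotone and belongs to $\PP_\alpha$ \citep{SG17}.

\begin{theorem}\label{thm:adm}
Let $\alpha\le1/2$, and let $\fD$ be xBH or MABH at level $\alpha$. Suppose that $\fG\in\PP_\alpha^{\ind}$ satisfies $|\fG(\bp)|\ge|\fD(\bp)|$ for all $\bp$.
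\begin{enumerate}[(i)]
\item We have $|\fG|=|\fD|$ almost everywhere on $\Omega$.
\item If $\fG$ is monotone, then $|\fG|=|\fD|$ everywhere.
\end{enumerate}
In particular, xBH and MABH are m-admissible.
\end{theorem}

\begin{proof}
(i) Under independent uniform p-values with $N=\cK$, we have $\p(\fG\ne\varnothing)\le\alpha=\p(b\ge1)$. Since $\fG$ is nonempty on $\{b\ge1\}$, it is empty almost everywhere on $\{b=0\}$.

Next fix $i$ and let $N=\cK\setminus\{i\}$. Take independent p-values, with $P_i$ uniform on $(0,a]$ and the others uniform on $(0,1]$. Then $\fD$ always rejects $i$, and
$$\FDP_N(\fG(\bP))\ge1-\frac1{|\fG(\bP)|}\ge1-\frac1{|\fD(\bP)|}=\FDP_N(\fD(\bP)).$$
The right side has mean exactly $\alpha$. For xBH this is Theorem~\ref{thm:fdr} with $d=1$. For MABH it is the identity for BH at level $\alpha K/(K-1)\le1$. The left side has mean at most $\alpha$. Hence $|\fG|=|\fD|$ almost everywhere on $\{p_i\le a\}$.

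(ii) We use two properties of $\fD$.
\begin{enumerate}[(a)]
\item If $b(\bp)\ge1$, then lowering a smallest entry of $\bp$ does not change $|\fD(\bp)|$.
\item For each $\bp$, we have $|\fD(\bq)|=|\fD(\bp)|$ for all $\bq\le\bp$ close enough to $\bp$.
\end{enumerate}
Both are immediate for MABH. For xBH, the change in (a) does not affect $b$. We have $r_b=b$, step $b+1$ (if any) uses the first case of \eqref{eq:rec}, and the remaining computation involves only $p_{(b+1)},\dots,p_{(K)}$. This proves (a).

For (b), note that \eqref{eq:rec} uses the same cases at $\bq$ as at $\bp$ when $\bq\le\bp$ is close to $\bp$. Suppose inductively that $r_0,\dots,r_{j-1}$ agree for all such $\bq$. Then $x_j(\bq)\to x_j(\bp)$ in $[0,\infty]$ as $\bq\to\bp$ from below. If $x_j(\bp)>\gamma$, it follows that $r_j$ agrees for $\bq$ close enough. If $x_j(\bp)\le\gamma$, then $j\ge r_j(\bq)\ge r_j(\bp)=j$ by Lemma~\ref{lem:mono}. This proves (b).

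Suppose that $|\fG(\bp)|>|\fD(\bp)|$ for some $\bp$. By (a) and the monotonicity of $\fG$, we may assume that $\bp\in\Omega$. By (b) and monotonicity, the strict inequality holds on a small box with upper corner $\bp$. If it is small enough, this box lies in $\Omega$. It has positive volume, contradicting (i).
\end{proof}

The theorem compares numbers of discoveries, so it also rules out competitors that reject different hypotheses. Competitors need not be symmetric or valid under any form of dependence.

Part (i) requires no monotonicity, and $\Omega$ is typically almost certain in large problems. If the p-values are iid from a mixture distribution $F$ with $F(t)/t\to\infty$ as $t\downarrow0$, as for Gaussian shift alternatives, then $\p(\bP\in\Omega)\ge1-(1-F(\alpha/K))^K\to1$. Example~\ref{ex:nonmono} shows that a non-monotone improvement outside $\Omega$ does exist.

\subsection{Closed BH is not admissible}

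We recall the closed BH procedure $\cBH$ of \citet{Goe26}. It uses integers $\rho_{k,n}\in[k,K]$, for $0\le k\le K$ and $1\le n\le K$. Write $d=K-n$. For $n=K$, set $\rho_{0,K}=0$ and $\rho_{k,K}=K$ for $k\ge1$. For $n<K$, set $\rho_{k,n}=k$ if $k\le d+1$, and otherwise
\begin{equation}\label{eq:horizon}
\rho_{k,n}=\left\lfloor\min\left\{K,\ \frac{kn}{K-k},\ \frac{d(k-d-1)\rho_{k-1,n}}{((k-d)d-\rho_{k-1,n})_+}\right\}\right\rfloor.
\end{equation}
Let $t_{k,n}=\alpha k/n$ if $\rho_{k,n}=k$, and $t_{k,n}=\alpha(k-d)\rho_{k,n}/(n(\rho_{k,n}-d))$ otherwise. In both cases $t_{k,n}\le\alpha k/n$. The procedure rejects the $\bar r$ smallest p-values, where $\bar r$ is the largest $r$ with the following property:
\begin{equation}\label{eq:cbh}
\text{for every $n$ there is $k\le r$ with }p_{(k)}\le t_{k,n}\text{ and }\rho_{k,n}\ge r.
\end{equation}
It is monotone, and \citet{Goe26} proved that it dominates BH and belongs to $\PP_\alpha$.

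\begin{proposition}\label{prop:cbh}
Let $K\ge7$ and $\alpha\le1/3$. For all sufficiently small $\eta>0$, the procedure
$$\fG(\bp)=\begin{cases}\cK,&p_{(K-1)}\le\eta\text{ and }p_{(K)}\le\alpha K,\\ \cBH(\bp),&\text{otherwise},\end{cases}$$
is monotone, belongs to $\PP_\alpha$, and strictly dominates $\cBH$. Hence closed BH is not m-admissible.
\end{proposition}

The proof is in Appendix~\ref{app:cbh}. We do not claim that xBH dominates closed BH, but there is a simple sufficient condition for containment at a given input. If $\rho_{k-1,n}=k-1$, the last fraction in \eqref{eq:horizon} equals $d(k-1)/(d-1)$. This is less than $k+1$ exactly when $k\le2d-2$. By induction,
\begin{equation}\label{eq:flat}
\rho_{k,K-d}=k\qquad\text{for }1\le d<K\text{ and }k\le2d-2.
\end{equation}
Apply \eqref{eq:cbh} with $d=\lceil\bar r/2\rceil+1$, assuming that this is less than $K$. It gives $p_{(\bar r)}\le\alpha\bar r/(K-d)$. By \eqref{eq:threshold}, $\cBH(\bp)\subseteq\xBH(\bp)$ whenever $b\ge1$ and
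\begin{equation}\label{eq:compare}
\frac{\bar r}{K-\lceil\bar r/2\rceil-1}\le\frac{(b+1)(K-1+b)}{K(K-1)}.
\end{equation}
This condition involves only $K$, $b$ and $\bar r$. Table~\ref{tab:data} evaluates it for the counts reported by \citet[Table~1]{Goe26}. In eleven of the twelve analyses, it shows that xBH makes every discovery of closed BH. In the remaining one it is inconclusive.

\begin{table}[t]
\centering\small
\caption{The left and right sides of \eqref{eq:compare} for the published BH and closed BH counts. The condition fails only for NAEP at $\alpha=0.1$.}\label{tab:data}
\smallskip
\begin{tabular}{lrrrccrrcc}
\toprule
&&\multicolumn{4}{c}{$\alpha=0.05$}&\multicolumn{4}{c}{$\alpha=0.1$}\\
\cmidrule(lr){3-6}\cmidrule(lr){7-10}
Data set&$K$&$b$&$\bar r$&left&right&$b$&$\bar r$&left&right\\
\midrule
APSAC&15&4&4&0.333&0.429&9&9&1.000&1.095\\
NAEP&34&11&12&0.444&0.471&12&15&0.600&0.521\\
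PADJUST&50&20&21&0.553&0.591&21&22&0.579&0.629\\
PVALUES&4289&767&801&0.206&0.211&1139&1214&0.330&0.336\\
VANDEVIJVER&4919&1340&1412&0.335&0.347&1728&1856&0.465&0.475\\
GOLUB&7128&1249&1275&0.196&0.206&1605&1688&0.269&0.276\\
\bottomrule
\end{tabular}
\end{table}

\section{A complete class under PRDS}\label{sec:complete}

Theorem~\ref{thm:fdr} was proved by bounding the FDP by a sum of partial derivatives of monotone functions. This section shows that, in the regular model, every valid procedure admits a bound of this kind. Integrals without a stated measure are Lebesgue integrals over $Q=(0,1)^K$.

\subsection{E-variables under PRDS}

Fix a nonempty $A\subseteq\cK$. A Borel function $E:Q\to[0,\infty]$ is an \emph{e-variable} for $\cP_A^{\reg}$ if its mean is at most $1$ under every law in $\cP_A^{\reg}$.

\begin{definition}
A \emph{monotone field on $A$} is a family $W=(W_i)_{i\in A}$ of integrable Borel functions on $Q$ such that $W_i$ is increasing in $p_j$ for every $j\in\cK\setminus\{i\}$. It is \emph{calibrating} if
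$$\Lambda_W(\psi):=\int\psi-\sum_{i\in A}\int W_i\,\partial_i\psi\ge0\qquad\text{for all nonnegative }\psi\in C^1([0,1]^K).$$
In that case, by the Riesz representation theorem, $\Lambda_W$ is a probability measure on $[0,1]^K$. The density $E^W$ of its absolutely continuous part is the \emph{divergence e-variable} of $W$.
\end{definition}

If each $W_i$ is smooth and vanishes at $p_i=0$ and $p_i=1$, then simply
$$E^W=1+\sum_{i\in A}\partial_iW_i=1+\operatorname{div}W.$$
Fields in which $W_i$ depends only on $p_i$ give the weighted means of calibrated p-values, which are valid under arbitrary dependence. What PRDS adds is the freedom to let $W_i$ increase in the other coordinates. The next theorem says that it adds nothing else.

\begin{theorem}\label{thm:dual}
A Borel function $E:Q\to[0,\infty]$ is an e-variable for $\cP_A^{\reg}$ if and only if $E\le E^W$ almost everywhere for some calibrating monotone field $W$ on $A$.
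\end{theorem}

\begin{proof}[Proof of the ``if'' direction]
Let $\bP$ have a law in $\cP_A^{\reg}$ with density $\psi$. For $m\ge1$ put $L_j=\lceil mP_j\rceil$. Given $\mathbf L$, draw independent $P_j'\sim\mathrm{Beta}(L_j,m+1-L_j)$ for $j\in\cK$. The density $\psi_m$ of $\bP'$ is the Bernstein--Kantorovich polynomial of $\psi$. The map $\psi\mapsto\psi_m$ is a linear contraction of $L^1$, and $\psi_m\to\psi$ uniformly if $\psi$ is continuous on $[0,1]^K$. Hence $\psi_m\to\psi$ in $L^1$.

Fix $i\in A$. The variable $P_i'$ is uniform, and given $P_i'=u$, the variable $L_i-1$ is binomial with parameters $m-1$ and $u$. Moreover, $\mathbf L_{-i}$ is stochastically increasing in $L_i$, and $\bP'_{-i}$ is stochastically increasing in $\mathbf L_{-i}$. So the conditional density $\psi_m(u,\cdot)$ of $\bP'_{-i}$ given $P_i'=u$ is stochastically increasing in $u$.

For almost every $t$, the function $W_i(t,\cdot)$ is integrable and increasing. The polynomial $u\mapsto\int W_i(t,\by)\psi_m(u,\by)\d\by$ is then increasing. Differentiating at $u=t$ and integrating over $t$ gives $\int W_i\,\partial_i\psi_m\ge0$. Therefore
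$$\int E\psi_m\le\Lambda_W(\psi_m)\le1.$$
Fatou's lemma, along a subsequence converging almost everywhere, gives $\int E\psi\le1$.
\end{proof}

The converse is proved in Appendix~\ref{app:dual}. On a finite grid it follows from linear programming duality. The main work is to show that the dual solutions stay bounded as the grid is refined, and that the inequality survives at the boundary of the cube. This is why the theorem needs no closure operation.

\subsection{The complete class}

For a collection $\mathbf W=(W^A)_{\varnothing\ne A\subseteq\cK}$, where $W^A$ is a calibrating monotone field on $A$, let
$$\mathcal C_\alpha^{\mathbf W}(\bp)=\left\{R\subseteq\cK:\FDP_A(R)\le\alpha E^{W^A}(\bp)\text{ for all nonempty }A\subseteq\cK\right\}.$$
This is the e-closure of \citet{XSF25} applied to divergence e-variables. A \emph{closed divergence procedure} is a procedure that, for some $\mathbf W$, selects an inclusion-maximal member of $\mathcal C_\alpha^{\mathbf W}(\bp)$ at almost every $\bp$.

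Lebesgue null sets play no role in the regular model. We therefore call $\fD\in\PP_\alpha^{\reg}$ \emph{admissible in $\PP_\alpha^{\reg}$} if every member of $\PP_\alpha^{\reg}$ that dominates $\fD$, monotone or not, equals $\fD$ almost everywhere.

\begin{theorem}\label{thm:complete}
Let $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item A procedure $\fD$ belongs to $\PP_\alpha^{\reg}$ if and only if, for some $\mathbf W$, we have $\fD(\bp)\in\mathcal C_\alpha^{\mathbf W}(\bp)$ almost everywhere.
\item Every member of $\PP_\alpha^{\reg}$ is dominated by a procedure that is admissible in $\PP_\alpha^{\reg}$, and every such admissible procedure is a closed divergence procedure.
\item If $\alpha\le1/2$, some procedure that is admissible in $\PP_\alpha^{\reg}$ dominates $\xBH$ and equals it almost everywhere on $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Membership in $\PP_\alpha^{\reg}$ means that $\FDP_A(\fD)/\alpha$ is an e-variable for $\cP_A^{\reg}$ for every nonempty $A$. Apply Theorem~\ref{thm:dual}.

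(ii) Start from $\fD_0\in\PP_\alpha^{\reg}$. Among the members of $\PP_\alpha^{\reg}$ that dominate $\fD_k$, choose $\fD_{k+1}$ with $\int|\fD_{k+1}|$ within $2^{-k}$ of the supremum. At each $\bp$, the sets $\fD_k(\bp)$ are eventually equal to their union $\fD^*(\bp)$. By dominated convergence, $\fD^*\in\PP_\alpha^{\reg}$. If $\fG\in\PP_\alpha^{\reg}$ dominates $\fD^*$, then $\int|\fG|\le\int|\fD^*|+2^{-k}$ for all $k$. So $\fG=\fD^*$ almost everywhere, and $\fD^*$ is admissible.

Now let $\fD$ be admissible, and take $\mathbf W$ from (i). Wherever $\fD(\bp)$ has a strict superset in $\mathcal C_\alpha^{\mathbf W}(\bp)$, replace it by the first such set in a fixed ordering of $2^{\cK}$. The new procedure is Borel and belongs to $\PP_\alpha^{\reg}$ by (i). By admissibility, the replacement occurs only on a null set.

(iii) Combine (ii) with Theorem~\ref{thm:adm}(i).
\end{proof}

\section{Conclusion}

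Under PRDS, the BH procedure has an explicit improvement that no monotone procedure can improve further. The xBH procedure costs one pass through the sorted p-values, keeps every BH discovery, and reduces the unused part of the FDR budget from $\pi_1\alpha$ to about $\pi_1^2\alpha$. The argument for its validity is universal in the regular model: divergences of monotone fields play the role under PRDS that weighted means play for arbitrarily dependent e-values.

Two questions remain open. Theorem~\ref{thm:complete}(iii) identifies an improvement of BH that is admissible without any monotonicity restriction, but it is explicit only on $\Omega$, and we have no formula for it elsewhere. We also do not know an analogue of Theorem~\ref{thm:dual} for the full model $\cP_A$, in which null p-values may be conservative.

\appendix

\section{Omitted proofs}\label{app:proofs}

\subsection{Omitted proof from Section~\ref{sec:adm}}\label{app:cbh}

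We use the following result of \citet[Sections~3 and~4]{Goe26}. For a nonempty $N$ of size $n$, let $k_n=\max\{k\le\bar r:p_{(k)}\le t_{k,n}\}$, and put
$$E_N=\frac1{n\,t_{k_n,n}}\sum_{i\in N}\one\{p_i\le t_{k_n,n}\},$$
with $E_N=0$ if $k_n=0$. Then $E_N$ has mean at most $1$ under $\cP_N$, and $\FDP_N(\cBH)\le\alpha E_N$.

\begin{proof}[Proof of Proposition~\ref{prop:cbh}]
Take $\eta\le\alpha/K$. Clearly $\fG$ is monotone and dominates $\cBH$. If $n<K/2$, then \eqref{eq:flat} gives $\rho_{k,n}=k$ for all $k$. Hence
\begin{equation}\label{eq:small-n}
p_{(\bar r)}\le\alpha\bar r/n\qquad\text{for }1\le n<K/2.
\end{equation}
For $n=\lceil K/2\rceil-1$ we have $K/n\le8/3$. So closed BH rejects everything only if $p_{(K)}\le8\alpha/3<\min\{1,\alpha K\}$, and the dominance is strict. It remains to bound the FDR of $\fG$ for each size $n\ge1$ of $N$.

\textbf{Case 1}: $n=1$. By \eqref{eq:small-n}, every p-value rejected by $\fG$ is at most $\alpha|\fG(\bp)|$. Lemma~\ref{lem:latent} and \eqref{eq:BR} give $\FDR_\fG\le\alpha$.

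\textbf{Case 2}: $n\ge K/2$. We first check that $\rho_{K-1,n}=K$. This is the definition if $n=K$. Otherwise, the last fraction in \eqref{eq:horizon} is increasing in $\rho_{k-1,n}$. At $k=K-1$ it is therefore at least $d(K-2)/(d-1)\ge K$, and the middle fraction is also at least $K$. It follows that $t_{K-1,n}=\alpha K(n-1)/n^2\ge\eta$.

Where $\fG\ne\cBH$, we have $\bar r=K-1$, because closed BH contains BH. There $k_n=K-1$, and
$$\alpha E_N\ge\frac{\alpha(n-1)}{n\,t_{K-1,n}}=\frac nK=\FDP_N(\cK).$$
So $\FDP_N(\fG)\le\alpha E_N$ everywhere.

\textbf{Case 3}: $2\le n<K/2$. The two procedures differ only if some null p-value is at most $\eta$, which has probability at most $K\eta$. It therefore suffices to show that the supremum of $\FDR_{\cBH}$ over $\cP_N$ is strictly less than $\alpha$.

Consider the finite grid consisting of $1$ and all numbers $t_{k,m}$ in $(0,1)$. Round each $P_i$ up to the grid, obtaining $\mathbf C$. Rounding does not change $\bar r$, and the law of $\mathbf C$ is in $\cP_N$. The set $R^+(\mathbf C)=\{i:C_i\le C_{(\bar r)}\}$ contains $\cBH(\bP)$. Thus
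$$\FDR_{\cBH}\le M:=\sum_{i\in N}\E\left[\frac{\one\{i\in R^+(\mathbf C)\}}{\bar r(\mathbf C)\vee1}\right].$$
The grid-supported laws in $\cP_N$ form a compact set, since they are described by finitely many non-strict polynomial inequalities in the point masses. Hence $M$ attains its maximum over them. Suppose that $M\ge\alpha$ for some such law.

Fix $i\in N$. By the theorem of \citet{St65}, stochastically ordered laws have an ordered coupling. So the conditional laws of $\mathbf C$ given $C_i=t$, for the finitely many $t$ of positive probability, can be coupled into a random chain $(\mathbf C^t)_t$ that is increasing in $t$. Let $t^*$ be the largest $t$ with $i\in R^+(\mathbf C^t)$. Since $\bar r$ is decreasing, \eqref{eq:small-n} gives
$$\sum_t\p(C_i=t)\frac{\one\{i\in R^+(\mathbf C^t)\}}{\bar r(\mathbf C^t)\vee1}\le\frac{t^*}{\bar r(\mathbf C^{t^*})}\le\frac\alpha n.$$
The sum is zero if $t^*$ does not exist, and its mean is the $i$th term of $M$. So $M\ge\alpha$ forces, for each $i\in N$, that almost surely $t^*$ exists and equals $\alpha\bar r(\mathbf C^{t^*})/n$.

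Among the support points $\mathbf c$ with $R^+(\mathbf c)\cap N\ne\varnothing$, choose one that is maximal in the coordinatewise order, and let $r=\bar r(\mathbf c)$. For $i\in R^+(\mathbf c)\cap N$, the chain for $i$ passes through $\mathbf c$ with positive probability. On that event $\mathbf C^{t^*}=\mathbf c$ by maximality, so $c_i=\alpha r/n$. Null coordinates outside $R^+(\mathbf c)$ are larger still. Hence $c_{(r)}$ and all null coordinates exceed $\alpha r/(n+1)$.

Now apply \eqref{eq:cbh} with $n+1<K$ in place of $n$. It gives $k\le r$ with $c_{(k)}\le\alpha r/(n+1)$ and $\rho_{k,n+1}\ge r$. The first inequality forces $k<r$ and $k\le K-n$. But for such $k$ the definition gives $\rho_{k,n+1}=k<r$, a contradiction.
\end{proof}

\subsection{Omitted proof from Section~\ref{sec:complete}}\label{app:dual}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:dual}]
The uniform law on $Q$ is in $\cP_A^{\reg}$, so $E$ is integrable. Divide $Q$ into $m^K$ equal cubes, where $m$ is a power of $2$. Let $E_m$ be the function obtained by averaging $E$ over each cube. Then $E_m\to E$ in $L^1$. Below, $C$ denotes constants depending only on $K$, and $W_i(t,\by)$ is the value of $W_i$ at $p_i=t$, $\bp_{-i}=\by$.

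\emph{Step 1: duality on the grid.} Consider the cone of arrays $q\ge0$ on $\{1,\dots,m\}^K$ such that
$$\sum_{\mathbf k}v(\mathbf k)\{q(l+1,\mathbf k)-q(l,\mathbf k)\}\ge0$$
for all $i\in A$, $1\le l<m$ and increasing $v:\{1,\dots,m\}^{K-1}\to\mathbb R$. Here the first argument of $q$ denotes coordinate $i$. The cone is polyhedral, since it suffices to take for $v$ the constants $\pm1$ and the indicators of increasing sets. The constants force the margins on $A$ to be uniform.

If such a $q$ has total mass one, spreading its mass uniformly within the cubes gives a law in $\cP_A^{\reg}$. So $\sum q\,(1-E_m)\ge0$ on the cone. By Farkas' lemma, there are increasing functions $v_{i,l}$, with $v_{i,0}=v_{i,m}=0$, such that on the cube with index $\mathbf l$,
$$E_m\le1+\sum_{i\in A}\{v_{i,l_i}(\mathbf l_{-i})-v_{i,l_i-1}(\mathbf l_{-i})\}.$$
Set $W_i^m(l/m,\by)=v_{i,l}(\lceil m\by\rceil)/m$, and interpolate linearly in the first argument. Then $W^m$ is a monotone field, $W_i^m$ vanishes at $p_i\in\{0,1\}$, and almost everywhere
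\begin{equation}\label{eq:H}
H:=1+\sum_{i\in A}\partial_iW_i^m\ge E_m\ge0,\qquad\text{with }\int H=1.
\end{equation}

\emph{Step 2: bounds that do not depend on $m$.} Fix $i\in A$ and $t\in(0,1)$. Integrating $H$ over $\{p_i\le t\}$ shows that $|\int W_i^m(t,\by)\d\by|\le1$. For $j\ne i$, integrate $H$ against $(\one\{p_i\le t\}-t)(p_j-1/2)$, whose absolute value is at most $1/2$. This gives
$$\int W_i^m(t,\by)\Big(y_j-\frac12\Big)\d\by+\one\{j\in A\}\int W_j^m(\bp)\,(t-\one\{p_i\le t\})\d\bp\le\frac12.$$
The second integral is nonnegative, because $W_j^m$ is increasing in $p_i$. So the first is at most $1/2$.

For an increasing $g$ and independent uniform $U,U'$, we have $\E|g(U)-g(U')|=4\E[g(U)(U-1/2)]$. Thus, for uniform $\by$, resampling one coordinate changes $W_i^m(t,\by)$ by at most $2$ in mean absolute value. Resampling all $K-1$ coordinates in turn gives
\begin{equation}\label{eq:L1}
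\int|W_i^m(t,\by)|\d\by\le1+2(K-1)\le2K.
\end{equation}
By monotonicity in $\by$, it follows that
\begin{equation}\label{eq:local}
-\frac{2K}{\prod_{j\ne i}p_j}\le W_i^m(\bp)\le\frac{2K}{\prod_{j\ne i}(1-p_j)}\qquad\text{for }\bp\in Q.
\end{equation}

\emph{Step 3: one-sided bounds at the boundary.} Let $\mathbf c\in(0,1/2]^K$. Integrate $H\ge0$ over the box $\prod_j(0,c_j]$. On the face $p_i=c_i$ of this box we have $W_i^m\le W_i^m(\mathbf c)$. Dividing by the volume gives
$$0\le1+\sum_{i\in A}\frac{W_i^m(\mathbf c)}{c_i}.$$
By \eqref{eq:local}, $W_j^m(\mathbf c)\le C$ for every $j\in A$. Hence $W_i^m(\mathbf c)\ge-Cc_i\sum_{j\ne i}1/c_j$. Taking $c_j=\min\{p_j,1/2\}$ and using monotonicity, we obtain
\begin{equation}\label{eq:lower}
W_i^m(\bp)\ge-Cp_i\sum_{j\ne i}\frac1{p_j}\qquad\text{if }p_i\le\frac12.
\end{equation}
The reflected field $-W^m(\mathbf 1-\bp)$ has all the properties just used. Therefore
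\begin{equation}\label{eq:upper}
W_i^m(\bp)\le C(1-p_i)\sum_{j\ne i}\frac1{1-p_j}\qquad\text{if }p_i\ge\frac12.
\end{equation}

\emph{Step 4: passage to the limit.} By the theorem of \citet{K67}, a sequence bounded in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable limit. By \eqref{eq:L1}, this applies to $(W^m)$, viewed as functions on $A\times Q$. Let $W_i$ be the pointwise upper limit of the Ces\`aro means. Then $W$ is a monotone field satisfying \eqref{eq:local}--\eqref{eq:upper}.

Multiply \eqref{eq:H} by a nonnegative $\psi\in C^1$ with compact support in $Q$, integrate by parts, and take Ces\`aro means. Dominated convergence, justified by \eqref{eq:local}, gives
\begin{equation}\label{eq:weak}
\int E\psi\le\int\psi-\sum_{i\in A}\int W_i\,\partial_i\psi.
\end{equation}

\emph{Step 5: removal of the support condition.} Let $\psi\in C^1([0,1]^K)$ be nonnegative, and let $0<\varepsilon<1/4$. Choose a smooth $\zeta:[0,1]\to[0,1]$, symmetric about $1/2$, with $\zeta=0$ on $[0,\varepsilon]$, $\zeta=1$ on $[2\varepsilon,1/2]$, and $0\le\zeta'\le2/\varepsilon$ in between. Apply \eqref{eq:weak} to $\psi\prod_j\zeta(p_j)$. The terms in which the derivative falls on the cutoff are
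$$-\int W_i\,\psi\,\zeta'(p_i)\prod_{j\ne i}\zeta(p_j),\qquad i\in A.$$
Use \eqref{eq:lower} where $\zeta'(p_i)>0$ and \eqref{eq:upper} where $\zeta'(p_i)<0$. Each term is then at most $C\|\psi\|_\infty\,\varepsilon\log(1/\varepsilon)$. All other terms converge by dominated convergence as $\varepsilon\downarrow0$. So \eqref{eq:weak} holds for $\psi$.

Thus $W$ is calibrating, and the measure $\Lambda_W$ dominates $E(\bp)\d\bp$. Taking absolutely continuous parts gives $E\le E^W$ almost everywhere.
\end{proof}

\section{An example}\label{app:example}

\begin{example}\label{ex:nonmono}
Monotonicity cannot be dropped from Theorem~\ref{thm:adm}(ii). Let $K\ge5$ and $\alpha<1/2$, and consider the set
$$B=\left\{\bp:a(K-2)<p_{(1)}\le p_{(K-1)}\le a(K-1),\quad2\alpha<p_{(K)}\le\alpha(K-2)\right\},$$
which has positive volume. On $B$ we have $b=K-1$ and $x_K>\gamma$, so xBH makes $K-1$ discoveries. Let $\fG=\cK$ on $B$ and $\fG=\xBH$ elsewhere. We show that $\fG\in\PP_\alpha$. The change raises the FDP only when $\bp\in B$ and the largest p-value is null, and then by $d/(K(K-1))=d\gamma/\alpha$.

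If $n=1$, Theorem~\ref{thm:fdr} gives $\FDR_\fG\le2\alpha/K+\alpha(K-2)/K=\alpha$.

Let $n\ge2$. When $b(\by)=0$ we have $r(\by^-)=0$, so $\chi(\cdot,\by)=0$ and $V(t,\by)=\gamma\one\{t>ah(\by)\}$. Therefore Lemma~\ref{lem:potential} applies, with $c=\gamma$, to the pair
\begin{align*}
\widetilde V(t,\by)&=\max\big\{V(t,\by),\ \gamma\min\{t/\alpha,1\}\one\{b(\by)=0\}\big\},\\
\widetilde\chi(t,\by)&=\chi(t,\by)+\frac\gamma\alpha\one\{b(\by)=0,\ t\le ah(\by)\}.
\end{align*}
If $\bP\in B$, some null $i$ is among the $K-1$ smallest p-values. It satisfies $b(\bP_{-i})=0$ and $U_i\le a(K-1)=ah(\bP_{-i})$. So the bound \eqref{eq:pointwise} holds for $\fG$, with the same $s$ and with $\widetilde\chi$ in place of $\chi$. Hence $\FDR_\fG\le n(a+d\gamma)\le\alpha$.
\end{example}

\end{document}
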